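\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Diffusion Approximation for\\ Double-ended Queues with Reneging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Liu's heavy traffic theorem for a double-ended queue with renewal arrivals and general patience times. The theorem says that the scaled queue length converges to a diffusion, and that the scaled waiting times are asymptotically proportional to the queue lengths. For fixed arrival times, the signed number of waiting customers who will be matched obeys a scalar recursion whose increments are nonincreasing in the state. Such a recursion stays close to any approximate solution. The limit path is an approximate solution, by Kolmogorov's inequality for independent Bernoulli variables. The proof needs no a priori bound on the queue, no tightness argument and no filtration, and the Lipschitz condition on the patience scaling is replaced by continuity.

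\medskip\noindent
{\bf AMS subject classifications:} Primary: 60F05, 60K25; Secondary: 90B22.

\noindent
{\bf Keywords:} Double-ended queues; Customer abandonment; Heavy traffic; Diffusion approximations; Monotone recursions.
\end{abstract}

\section{Introduction}

In a double-ended queue, customers of two classes arrive over time and leave in pairs, one from each class. An arriving customer takes the longest waiting customer of the other class, if there is one. Otherwise he waits, and he abandons if his patience runs out before a partner comes. Liu \cite{L} analyzed this system in heavy traffic, with renewal arrivals and general patience distributions. The main results, Theorems 4.1 and 4.2 of \cite{L}, are a linear relation between waiting times and queue lengths and a diffusion limit for the queue length. This paper proves both by one comparison argument.

The model goes back to Kendall \cite{Kendall}, and a Markovian version with impatience is treated by Conolly et al.\ \cite{CPS}. Liu, Gong and Kulkarni \cite{LGK} obtained the diffusion limit for renewal arrivals and exponential patience. For general patience, the proof in \cite{L} establishes a fluid limit, decomposes the waiting times using martingales, proves their tightness, identifies the limit through a two-dimensional integral map, and transfers the result to the queue length. Liu and Weerasinghe \cite{LW} treat a controlled version with fixed patience distributions. They prove in turn stochastic boundedness, tightness of the abandonment and queue length processes, and the form of the limit points. The literature on one-sided queues \cite{WG,RW,LeeW,DH} uses similar tools, and Huang, Zhang and Zhang \cite{HZZ} organize them into a general method. These arguments estimate abandonment along the actual queue, which itself depends on the patience times.

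We estimate abandonment along the limit path instead. Once the arrivals are fixed, this path is nonrandom, so the abandonment indicators computed along it are independent. A longer queue causes more abandonment, and this monotonicity keeps the actual system near the path (Lemma \ref{compare}). As a result, the stages of a priori bounds, tightness and identification of limit points all disappear. The outside tools are the invariance principle for renewal processes, Skorohod's representation theorem, Kolmogorov's maximal inequality and Peano's existence theorem.

Several ingredients are borrowed. Discarding on arrival the customers who will abandon is a classical device \cite{BBH,WG}. The waiting time formula of Lemma \ref{offered} is that of \cite[Lemma 5.1]{L}, and we prove it afresh. Step 4 of our proof uses, as do \cite{DH,L}, the fact that a waiting customer must have arrived recently. The restoring effect of abandonment is used in \cite[Section 3.1]{LW} to bound the queue length, so we claim no novelty for removing the stochastic boundedness hypothesis of \cite{L}. Deducing convergence from monotonicity and consistency is a familiar pattern in numerical analysis; see \cite{BS}. Our contribution is to apply that pattern to the queue, conditionally on the arrivals.

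Sections \ref{sec:model} and \ref{sec:frame} give the model and the assumptions. The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. The Appendix solves the limit equation.

We write $a^+=\max\{a,0\}$, $a^-=(-a)^+$ and $\|f\|_T=\sup_{0\le t\le T}|f(t)|$. The symbol $\Rightarrow$ denotes weak convergence, with the Skorohod $J_1$ topology on path space. Convergence of paths to a continuous limit in this topology is uniform on compact sets (u.o.c.). We use the following fact of P\'olya: if nondecreasing functions converge pointwise to a continuous function, then they converge u.o.c.

\section{Network model}\label{sec:model}

The classes are labeled $i=\pm1$. The \emph{arrival data} consist of an integer $Q(0-)$ and, for each class, arrival times $0\le t_{i,1}\le t_{i,2}\le\cdots\to\infty$. There are $|Q(0-)|$ \emph{initial} customers, whose class is the sign of $Q(0-)$. Their waiting is counted from time $0$. Let $N_i(t)=\#\{k\ge1:t_{i,k}\le t\}$, and put $N_i(0-)=0$ and $t_{i,k}=0$ for $k\le0$.

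List the customers of both classes as $m=1,2,\dots$ in order of arrival, with the initial customers first. Break ties between the classes by a fixed rule, and admit simultaneous arrivals one at a time in list order. Customer $m$ has class $i_m$, arrival time $s_m$ and patience time $d_m$. Put $s_0=0$, and let
\[
M(t)=|Q(0-)|+N_1(t)+N_{-1}(t)
\]
be the number of customers who have come by time $t$. Given the arrival data, the $d_m$ are independent, and $d_m$ has distribution function $F_{i_m}$, where $F_i(0)=0$.

Matching is first-come-first-served. The \emph{offered waiting time} $w_m$ is the time that customer $m$ would wait if his patience were infinite. If $d_m\le w_m$, he abandons at time $s_m+d_m$. Otherwise he is matched, and we call him \emph{successful}. Thus abandonments precede arrivals that occur at the same instant. Since $d_m>0$, the tie-breaking rule affects nobody's fate.

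Let $G_i(t)$ count the Class $i$ customers who have abandoned by time $t$. The signed queue length is
\[
Q(t)=Q(0-)+N_1(t)-N_{-1}(t)-G_1(t)+G_{-1}(t),
\]
and $Q_i(t)=(iQ(t))^+$ customers of Class $i$ are waiting. Define also
\begin{equation}\label{XAV}
X_m=\sum_{l\le m}i_l,\qquad A_m=\sum_{l\le m}i_l1_{\{d_l\le w_l\}},\qquad V_m=X_m-A_m,\qquad V(t)=V_{M(t)}.
\end{equation}
Matched pairs cancel in these sums. Hence $V_m$ is the signed number of successful customers waiting just after customer $m$ is admitted. Likewise, $Q(t)-V(t)$ is the signed number of customers who are waiting at time $t$ and will abandon. The \emph{virtual waiting time} of \cite[Section 2]{L} is, in this notation,
\begin{equation}\label{W}
W_i(t)=\bigl[t_{-i,\,N_{-i}(t)+iV(t)+1}-t\bigr]^+ .
\end{equation}

\section{Asymptotic framework}\label{sec:frame}

Take a sequence of such systems, marked by a superscript $n$, and set
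\[
\hat Q^n=\frac{Q^n}{\sqrt n},\qquad \hat W_i^n=\sqrt n\,W_i^n,\qquad \hat N_i^n(t)=\frac{N_i^n(t)-\lambda_i^nt}{\sqrt n},
\]
where $\lambda_i^n$ is the arrival rate defined below.

\begin{assumption}[Arrivals]\label{arrival}
The inter-arrival times of Class $i$ are $u^n_{i,k}/n$, $k\ge1$, where the $u^n_{i,k}$ are i.i.d.\ and nonnegative. The two sequences and $Q^n(0-)$ are independent. As $n\to\infty$, $\E u^n_{i,1}\to1/\lambda_i\in(0,\infty)$ and $\operatorname{Var}u^n_{i,1}\to\sigma_i^2$, and the family $\{(u^n_{i,1})^2\}_n$ is uniformly integrable. We put $\lambda_i^n=n/\E u^n_{i,1}$.
\end{assumption}

\begin{assumption}[Heavy traffic]\label{htc}
$(\lambda_1^n-\lambda_{-1}^n)/\sqrt n\to c\in\RR$.
\end{assumption}

\begin{assumption}[Patience]\label{patience}
For $i=\pm1$, $F_i^n(0)=0$, and there is a continuous function $H_i$ such that $\sqrt n\,F_i^n(t/\sqrt n)\to H_i(t)$ for every $t\ge0$.
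\end{assumption}

\begin{remark}\label{rem}\hfill
\begin{itemize}
\item[(i)] The rates $\lambda_i^n/n$ have a common limit $\lambda=\lambda_1=\lambda_{-1}$. The invariance principle for renewal processes states that $\hat N_i^n\Rightarrow\xi_i$, where $\xi_i$ is a driftless Brownian motion started at $0$ with variance parameter $\lambda^3\sigma_i^2$. It follows from Prokhorov's theorem for triangular arrays \cite{P} and \cite[Theorem 1]{IW}; uniform integrability supplies the Lindeberg condition.
\item[(ii)] Each $H_i$ is nondecreasing with $H_i(0)=0$, and the convergence in Assumption \ref{patience} is u.o.c. In \cite{L}, $H_i$ is also required to be locally Lipschitz.
\item[(iii)] Hazard rate scaling, treated in \cite[Corollary 4.4]{L}, is a special case. Let $F_i^n$ have hazard rate $h_i^n$, and suppose that $h_i^n(\cdot/\sqrt n)\to h_i$ pointwise and boundedly on compact sets. Then
\[
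\sqrt n\,F_i^n(t/\sqrt n)=\sqrt n\Bigl(1-\exp\Bigl\{-\frac1{\sqrt n}\int_0^th_i^n(u/\sqrt n)\,du\Bigr\}\Bigr)\to\int_0^th_i(u)\,du .
\]
\end{itemize}
\end{remark}

\section{Main results}\label{sec:results}

Put $\sigma^2=\lambda^3(\sigma_1^2+\sigma_{-1}^2)$ and
\[
b(v)=\lambda H_1(v^+/\lambda)-\lambda H_{-1}(v^-/\lambda),\qquad v\in\RR .
\]
The function $b$ is continuous and nondecreasing, with $b(0)=0$. By Lemma A in the Appendix, for each continuous $x$ the equation
\begin{equation}\label{Phi}
y(t)=x(t)-\int_0^tb(y(s))\,ds,\qquad t\ge0,
\end{equation}
has a unique continuous solution $y=\Phi(x)$, and the map $\Phi$ is continuous.

The next two theorems contain Theorems 4.1 and 4.2 of \cite{L}, where our $Q(0-)$ is written $Q(0)$. We do not assume that $\hat Q^n$ is stochastically bounded.

\begin{theorem}\label{relation}
Let Assumptions \ref{arrival}--\ref{patience} hold, and let $\hat Q^n(0-)\Rightarrow q$. Then for every $T>0$,
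\[
\bigl\|\hat W_1^n-(\hat Q^n)^+/\lambda\bigr\|_T+\bigl\|\hat W_{-1}^n-(\hat Q^n)^-/\lambda\bigr\|_T\to0\quad\text{in probability.}
\]
\end{theorem}

\begin{theorem}\label{diffusion}
Under the hypotheses of Theorem \ref{relation}, $\hat Q^n\Rightarrow Q^*$, where $Q^*$ is the unique solution of
\[
Q^*(t)=q+\sigma B(t)+ct-\lambda\int_0^tH_1\Bigl(\frac{Q^*(s)^+}{\lambda}\Bigr)ds+\lambda\int_0^tH_{-1}\Bigl(\frac{Q^*(s)^-}{\lambda}\Bigr)ds
\]
and $B$ is a standard Brownian motion independent of $q$.
\end{theorem}

The remaining theorem of \cite{L} concerns only the limit and follows from classical theory. We include it for completeness.

\begin{theorem}\label{stationary}
If $\sigma>0$ and $-\lambda H_{-1}(\infty)<c<\lambda H_1(\infty)$, then $Q^*$ has a unique stationary distribution. Its density is proportional to
\[
\rho(v)=\exp\Bigl\{\frac2{\sigma^2}\int_0^v(c-b(u))\,du\Bigr\}.
\]
\end{theorem}

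\section{Proofs}\label{sec:proofs}

We omit the superscript $n$ on unscaled queueing quantities. We first show that $V_m$ obeys a monotone recursion, and that such recursions are stable.

For a customer $m$ of Class $i$, let $k_m$ be the number of non-initial Class $-i$ customers listed before him. Define
\[
\tau_m(v)=\bigl[t_{-i,\,k_m+iv+1}-s_m\bigr]^+,\qquad v\in\ZZ .
\]
This function depends only on the arrival data, and it is nondecreasing in $iv$.

\begin{lemma}\label{offered}
We have $w_m=\tau_m(V_{m-1})$. Consequently $V_0=0$ and
\[
V_m=V_{m-1}+g_m(V_{m-1}),\qquad\text{where }\ g_m(v)=i_m1_{\{d_m>\tau_m(v)\}},
\]
and each $g_m$ is nonincreasing.
\end{lemma}

\begin{proof}
Let $i=i_m$. Suppose that customer $m$ finds Class $-i$ customers waiting. The first of them is matched with him and is therefore successful. So $iV_{m-1}\le-1$, and both $w_m$ and $\tau_m(V_{m-1})$ vanish.

Otherwise he finds only Class $i$ customers, of whom exactly $iV_{m-1}\ge0$ are successful. While any of the customers he finds is still present, each Class $-i$ arrival is matched with one of them, whatever $d_m$ is. They therefore take exactly the Class $-i$ arrivals numbered $k_m+1,\dots,k_m+iV_{m-1}$. The next one finds them all gone and is offered to customer $m$. This proves the formula.

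The recursion now follows from \eqref{XAV}. Finally, $1_{\{d_m>\tau_m(v)\}}$ is nonincreasing in $iv$, so $g_m$ is nonincreasing in $v$.
\end{proof}

\begin{lemma}\label{compare}
For any integers $Y_0,\dots,Y_M$,
\[
\max_{0\le m\le M}|V_m-Y_m|\le2E+1,\qquad\text{where }\ E=\max_{0\le m\le M}\Bigl|Y_m-\sum_{l\le m}g_l(Y_{l-1})\Bigr| .
\]
\end{lemma}

\begin{proof}
Let $U_m=V_m-\sum_{l\le m}g_l(Y_{l-1})$, which is within $E$ of $V_m-Y_m$. Then $U_0=0$ and
\[
U_m-U_{m-1}=g_m(V_{m-1})-g_m(Y_{m-1})\in[-1,1].
\]
If $U_{m-1}>E$, then $V_{m-1}>Y_{m-1}$, so this increment is at most $0$. By induction $U_m\le E+1$, and symmetrically $U_m\ge-E-1$.
\end{proof}

\subsection{Nonrandom arrivals}

\begin{proposition}\label{fixed}
Let Assumptions \ref{htc} and \ref{patience} hold, with $\lambda_i^n/n\to\lambda>0$. Suppose that the arrival data are nonrandom, that $\hat Q^n(0-)\to q$, and that $\hat N_i^n\to\xi_i$ u.o.c., where $\xi_i$ is continuous and $\xi_i(0)=0$. Put
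\[
x(t)=q+ct+\xi_1(t)-\xi_{-1}(t),\qquad y=\Phi(x),\qquad y_i=(iy)^+ .
\]
Then for every $T>0$, the norms $\|\hat Q^n-y\|_T$ and $\|\hat W_i^n-y_i/\lambda\|_T$ tend to $0$ in probability.
\end{proposition}

\begin{proof}
Put $z(t)=x(t)-y(t)=\int_0^tb(y(s))\,ds$. All $O$, $o$ and $o_P$ terms below are uniform over times $t\le T$ and customers $l,m\le M(T)$.

\medskip\noindent\emph{Step 1: Arrivals.}
Uniformly on $[0,T+1]$ we have
\begin{equation}\label{N}
N_i(t)=\lambda_i^nt+\sqrt n\,\xi_i(t)+o(\sqrt n).
\end{equation}
Thus $M(T)=O(n)$, and the jumps of $N_i$ on $[0,T+1]$ are $o(\sqrt n)$. Every interval of fixed length contains order $n$ arrivals, so the gaps $s_m-s_{m-1}$ and $t-s_{M(t)}$ are $o(1)$. Moreover,
\begin{equation}\label{X}
X_{M(t)}=\sqrt n\,x(t)+o(\sqrt n),\qquad X_{m-1}=\sqrt n\,x(s_m)+o(\sqrt n)\ \text{ for non-initial }m,
\end{equation}
where the second estimate follows from the first and the bound on the jumps.

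Fix $K>0$. We claim that, uniformly over integers $k\le N_i(t)+K\sqrt n$,
\begin{equation}\label{wait}
\sqrt n\,[t_{i,k}-t]^+=\frac{[k-N_i(t)]^+}{\lambda\sqrt n}+o(1).
\end{equation}
If $k\le N_i(t)$, both positive parts vanish. Otherwise $0<t_{i,k}-t=o(1)$, since an interval of fixed length contains more than $K\sqrt n$ Class $i$ arrivals for large $n$. The bound on the jumps, \eqref{N} and the uniform continuity of $\xi_i$ then give
\[
k-N_i(t)=N_i(t_{i,k})-N_i(t)+o(\sqrt n)=\lambda_i^n(t_{i,k}-t)+o(\sqrt n),
\]
which proves \eqref{wait}. Since $k_m$ lies between $N_{-i_m}(s_m-)$ and $N_{-i_m}(s_m)$, it follows that
\begin{equation}\label{tau}
\sqrt n\,\tau_m(v)=\frac{(i_mv)^+}{\lambda\sqrt n}+o(1)\quad\text{uniformly over }|v|\le K\sqrt n .
\end{equation}

\medskip\noindent\emph{Step 2: Comparison with the limit path.}
We apply Lemma \ref{compare} with $M=M(T)$ to the nonrandom sequence
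\[
Y_m=X_m-\lfloor\sqrt n\,z(s_m)\rfloor .
\]
The variables $\beta_l=1_{\{d_l\le\tau_l(Y_{l-1})\}}$ are independent, with means $p_l=F^n_{i_l}(\tau_l(Y_{l-1}))$. Since $g_l(Y_{l-1})=i_l-i_l\beta_l$,
\[
E=\max_m\Bigl|\sum_{l\le m}i_l\beta_l-\lfloor\sqrt n\,z(s_m)\rfloor\Bigr| .
\]

For initial $l$ we have $|Y_{l-1}|\le|Q(0-)|=O(\sqrt n)$. For the other $l$, \eqref{X} gives $Y_{l-1}=\sqrt n\,y(s_l)+o(\sqrt n)$. By \eqref{tau} and Remark \ref{rem}(ii), $\sqrt n\,p_l=O(1)$ for all $l$, and
\[
\sqrt n\,p_l=H_{i_l}\bigl(y_{i_l}(s_l)/\lambda\bigr)+o(1)\quad\text{for non-initial }l .
\]
The initial customers and those arriving at the single instant $s_m$ number $O(\sqrt n)$, so their $p_l$ add up to $O(1)$. Therefore
\[
\frac1{\sqrt n}\sum_{l\le m}i_lp_l=\sum_{i=\pm1}i\int_{[0,s_m]}H_i\bigl(y_i(s)/\lambda\bigr)\,\frac{N_i(ds)}n+o(1)=z(s_m)+o(1).
\]
For the last equality, note that the integrands are fixed nonnegative continuous functions and that $N_i(s)/n\to\lambda s$. Hence each integral over $[0,t]$ converges to $\lambda\int_0^tH_i(y_i(s)/\lambda)\,ds$, uniformly in $t$ by P\'olya's fact.

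Kolmogorov's inequality gives, for each $\varepsilon>0$,
\[
\PP\Bigl(\max_m\Bigl|\sum_{l\le m}i_l(\beta_l-p_l)\Bigr|>\varepsilon\sqrt n\Bigr)\le\frac1{\varepsilon^2n}\sum_{l\le M(T)}p_l=O(n^{-1/2}).
\]
Thus $E=o_P(\sqrt n)$. Since $V_m-Y_m=\lfloor\sqrt n\,z(s_m)\rfloor-A_m$, Lemma \ref{compare} and \eqref{X} yield
\begin{equation}\label{AV}
A_m=\sqrt n\,z(s_m)+o_P(\sqrt n),\qquad V(t)=\sqrt n\,y(t)+o_P(\sqrt n).
\end{equation}

\medskip\noindent\emph{Step 3: Waiting times.}
By \eqref{X} and \eqref{AV}, there is a constant $K$ such that $\max_m|V_m|\le K\sqrt n$ with probability tending to $1$. We work on this event from now on. Applying \eqref{wait} to \eqref{W} gives
\[
\hat W_i^n(t)=\frac{(iV(t))^+}{\lambda\sqrt n}+o(1)=\frac{y_i(t)}\lambda+o_P(1).
\]
Also $w_m=\tau_m(V_{m-1})=O(n^{-1/2})$, by \eqref{tau}.

\medskip\noindent\emph{Step 4: Queue length.}
Recall that $|Q(t)-V(t)|$ counts the customers waiting at time $t$ who will abandon. If there are any, let $m$ be the first. He waits throughout $[s_m,t]$, so every customer of the other class among $m,\dots,M(t)$ is matched on arrival. The nonzero terms of $A_{M(t)}-A_{m-1}$ therefore all have the same sign, and they include one term for each customer being counted. Moreover $t-s_m\le w_m=o(1)$. By \eqref{AV} and the uniform continuity of $z$,
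\[
|Q(t)-V(t)|\le|A_{M(t)}-A_{m-1}|=\sqrt n\,\bigl|z(s_{M(t)})-z(s_{m-1})\bigr|+o_P(\sqrt n)=o_P(\sqrt n).
\]
Together with \eqref{AV}, this gives $\hat Q^n(t)=y(t)+o_P(1)$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems \ref{relation} and \ref{diffusion}]
By Remark \ref{rem}(i) and independence,
\begin{equation}\label{joint}
\bigl(\hat Q^n(0-),\hat N_1^n,\hat N_{-1}^n\bigr)\Rightarrow(q,\xi_1,\xi_{-1}),
\end{equation}
and the three components of the limit are independent. By Skorohod's representation theorem, we may realize the arrival data on one probability space so that this convergence holds almost surely. Place the patience times on a second, independent space. The law of each system is unchanged.

For almost every point of the first space, Proposition \ref{fixed} applies. So for each $\varepsilon>0$, the conditional probability, given that point, of the event
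\[
\|\hat Q^n-y\|_T+\sum_{i=\pm1}\|\hat W_i^n-y_i/\lambda\|_T>\varepsilon
\]
tends to $0$. By bounded convergence, so does its unconditional probability. Theorem \ref{relation} follows because $y_1=y^+$ and $y_{-1}=y^-$. The process $x$ has the law of $q+ct+\sigma B(t)$, so $y=\Phi(x)$ has the law of $Q^*$. This proves Theorem \ref{diffusion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stationary}]
The drift $c-b(v)$ has a negative limit as $v\to\infty$ and a positive limit as $v\to-\infty$, both possibly infinite. Hence $\rho$ is integrable, and $1/\rho$ is integrable at neither end of $\RR$. Up to constants, $1/\rho$ and $\rho$ are the scale and speed densities of $Q^*$. A regular diffusion on $\RR$ whose scale function is onto $\RR$ and whose speed measure is finite has the normalized speed measure as its unique stationary distribution \cite[Chapter 23]{K}.
\end{proof}

\begin{remark}\hfill
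\begin{itemize}
\item[(i)] Assumption \ref{arrival} entered only through $\lambda_i^n/n\to\lambda$ and \eqref{joint}. Theorems \ref{relation} and \ref{diffusion} therefore hold for any arrival data, dependent or non-renewal, that satisfy these two conditions with continuous $\xi_i$ vanishing at $0$. The term $\sigma B$ is then replaced by $\xi_1-\xi_{-1}$.
\item[(ii)] By the argument of Lemma \ref{offered}, an extra, infinitely patient Class $i$ customer arriving just after time $t$ would wait $W_i(t)1_{\{Q_{-i}(t)=0\}}$. Theorem \ref{relation} holds for this variant too, because $Q_i(t)=0$ whenever $Q_{-i}(t)>0$.
\end{itemize}
\end{remark}

\section*{Appendix}

\begin{lemmaA}
Let $b:\RR\to\RR$ be continuous and nondecreasing, with $b(0)=0$. For each continuous $x:[0,\infty)\to\RR$, equation \eqref{Phi} has a unique continuous solution $\Phi(x)$, and $\|\Phi(x)-\Phi(\tilde x)\|_T\le2\|x-\tilde x\|_T$ for all $T$.
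\end{lemmaA}

\begin{proof}
In terms of $z=x-y$, the equation reads $z'=b(x-z)$, $z(0)=0$. Let $z$ and $\tilde z$ be solutions on $[0,T]$ for the inputs $x$ and $\tilde x$. Wherever $z-\tilde z>\|x-\tilde x\|_T$, we have $x-z<\tilde x-\tilde z$, and hence $(z-\tilde z)'\le0$. By this and the symmetric statement, $\|z-\tilde z\|_T\le\|x-\tilde x\|_T$. This gives uniqueness and the stated bound. Peano's theorem gives a local solution. Comparison with $\tilde x=\tilde z=0$ shows that $|z(t)|\le\|x\|_t$ as long as it exists, so it extends to $[0,\infty)$.
\end{proof}

\end{document}
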